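\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Detecting Monomial Boundaries in the Koszul Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Zoromski showed that a monomial cycle in the Koszul complex of a monomial ring is a boundary exactly when its coefficient belongs to a boundary ideal, defined by the circuits of a matroid. We give a short proof of this theorem, using one linear map for each direction. A circuit yields a map that kills all boundaries, and a functional that detects a non-boundary yields a circuit. Both constructions apply to arbitrary ideals.
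\end{abstract}

\section{Introduction}

Fix a field $k$ and a monomial ideal $I$ of $S=k[x_1,\dots,x_n]$, and put $R=S/I$. We consider elements $\bar u e_\sigma$ of the Koszul complex of $R$, where $u$ is a monomial and $\sigma$ is a non-empty subset of $[n]=\{1,\dots,n\}$. Two questions guide the paper:

\begin{enumerate}
\item Why do the circuits of a matroid decide whether $\bar u e_\sigma$ is a boundary?
\item Which part of the explanation needs $I$ and $u$ to be monomial?
\end{enumerate}

Question 1 refers to the main theorem of Zoromski \cite[Theorem 1.1]{Zor}. The ideal $B^{n,\sigma}_I$ in its statement is defined in Section \ref{section boundary}. It is an intersection of ideals, one for each circuit through $\sigma$ of a matroid that does not depend on $I$.

\begin{theorem}[Zoromski]
\label{main}
For every monomial $u\in S$ and every non-empty $\sigma\subset[n]$, the element $\bar u e_\sigma$ of the Koszul complex of $R$ is a boundary if and only if $u\in B^{n,\sigma}_I$.
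\end{theorem}

Our answer to Question 1 is that circuits are linear tests for being a boundary, and that every non-boundary $\bar u e_\sigma$ fails one of these tests.

\begin{example}
\label{running}
Take $J=(x_1^2,x_2^2)\subset k[x_1,x_2,x_3]$ and the cycle $\overline{x_1x_2}\,e_{12}$. The $S$-linear map
\[
e_{12}\mapsto x_1x_2,\qquad e_{13}\mapsto x_1x_3,\qquad e_{23}\mapsto 0
\]
kills $\partial e_{123}=x_1e_{23}-x_2e_{13}+x_3e_{12}$. Hence it sends every element that is a boundary modulo $J$ into $x_1x_2J+x_1x_3J$. It sends $x_1x_2e_{12}$ to $x_1^2x_2^2$, which is outside this ideal, so our cycle is not a boundary. The circuit behind this test is $\{12,13\}$.
\end{example}

The cases $|\sigma|=n$ and $|\sigma|=n-1$ of Theorem \ref{main} appear in work of Dao and De Stefani \cite[proof of Proposition 2.1]{DDS}, who characterized the Golod monomial ideals in three variables. Zoromski used the general case to do the same in four variables, and that criterion was recently applied by Limbu and Vraciu \cite{LV}.

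The only earlier proof of Theorem \ref{main} that we know is the one in \cite[Section 3.2]{Zor}. It restricts to one multidegree, expands the boundary of an element with unknown coefficients, discards the equations made vacuous by $I$, and tests the remaining system for consistency by comparing ranks. We keep its observation that a single scalar matrix governs the differential, as well as its closing passage from a linear dependence to a circuit. Both proofs ultimately rest on linear duality, and the underlying link between Koszul and simplicial differentials goes back to Hochster (see \cite[Chapter 1]{MS}).

The difference is that we never solve for a preimage. The required dependence is given by a formula and verified by $\partial^2=0$. This removes the multigraded pieces of the Koszul complex of $R$, the linear system, the rank comparison, and the separate case $\sigma=[n]$. We use instead the exactness of the Koszul complex of $S$, which also takes care of a divisibility condition left unchecked in \cite{Zor} (Remark \ref{denominators}).

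The proof answers Question 2 as well. The monomial hypotheses enter only through the fact that a monomial in a sum of monomial ideals lies in one of the summands. Section \ref{section arbitrary} records what remains true without them.

\section{Preliminaries}
\label{section prelim}

This section fixes notation and recalls two textbook facts, with their proofs.

\subsection{The Koszul Complex}

Let $K$ be the exterior algebra over $S$ on $e_1,\dots,e_n$, with the differential $\partial$ determined by $\partial e_i=x_i$ and the Leibniz rule. For $\tau=\{i_1<\dots<i_p\}$, write $e_\tau=e_{i_1}\wedge\dots\wedge e_{i_p}$ and $x_\tau=x_{i_1}\cdots x_{i_p}$. The {\bf Koszul complex} of $R$ is $K^R=K/IK$. We regard $K$ as a subcomplex of its localization $L=K[x_1^{-1},\dots,x_n^{-1}]$.

Fix $1\le p\le n$. From now on $\sigma$ and $\tau$ denote $p$-element subsets of $[n]$, and $\rho$ denotes a $(p+1)$-element subset. Then
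\begin{equation}
\label{diff}
\partial e_\rho=\sum_\tau M_{\tau\rho}\,\frac{x_\rho}{x_\tau}\,e_\tau ,
\end{equation}
where $M_{\tau\rho}=(-1)^{j-1}$ if $\tau$ is $\rho$ with its $j$th smallest element removed, and $M_{\tau\rho}=0$ if $\tau\not\subset\rho$. The matrix $M$, taken over $k$, is the matrix $M(n,p)$ of \cite{Zor}.

The first fact is the exactness of $K$.
\begin{enumerate}
\item[(A)] \emph{Every cycle $z\in K_p$ lies in $\partial K_{p+1}$.}
\end{enumerate}
Indeed, give a term $we_\tau$, with $w$ a monomial, the degree $wx_\tau$. Since $\partial$ preserves this degree, we may assume that $z$ is homogeneous. As $p\ge1$, some $x_i$ divides its degree, so every term of $z$ has $i\in\tau$ or $x_i\mid w$. Thus $x_i^{-1}e_i\wedge z$ lies in $K_{p+1}$, and its boundary is $z$ by the Leibniz rule.

\subsection{Relations and Circuits}

A {\bf relation} is a family $c=(c_\tau)$ in $k$ such that $\sum_\tau M_{\tau\rho}c_\tau=0$ for all $\rho$. Its support is $\supp c=\{\tau: c_\tau\ne0\}$. A {\bf circuit} is a minimal set of indices $\tau$ whose rows in $M$ are linearly dependent. By minimality, each circuit is the support of a relation. The second fact is a partial converse.
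\begin{enumerate}
\item[(B)] \emph{If $c$ is a relation and $c_\sigma\neq0$, then there is a circuit $C$ with $\sigma\in C\subset\supp c$.}
\end{enumerate}
Indeed, row $\sigma$ lies in the span of the rows indexed by $\supp c\setminus\{\sigma\}$. Let $D\subset\supp c\setminus\{\sigma\}$ index a basis of this span. The dependent set $D\cup\{\sigma\}$ contains a circuit, and this circuit contains $\sigma$ because $D$ is independent.

\section{Boundary Ideals}
\label{section boundary}

We now recall the definition from \cite{Zor} and prove the theorem. The {\bf boundary ideal} is
\[
B^{n,\sigma}_I=\bigcap_{\substack{C\text{ a circuit}\\ \sigma\in C}}\ \sum_{\tau\in C}I^\sigma_\tau,
\qquad\text{where}\qquad
I^\sigma_\tau=x_{\tau\setminus\sigma}\,[I:x_{\sigma\setminus\tau}].
\]
When $p=n$, the matrix $M$ has one row and no columns. This row is the zero vector and forms the only circuit, so the formula gives $B^{n,[n]}_I=I$, which is the convention in \cite{Zor}.

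Since $x_{\sigma\setminus\tau}$ and $x_{\tau\setminus\sigma}$ are coprime, an equation $ux_\sigma=x_\tau g$ holds in $S$ exactly when $u=x_{\tau\setminus\sigma}h$ and $g=x_{\sigma\setminus\tau}h$ for some $h\in S$. Therefore
\begin{equation}
\label{colon}
u\in I^\sigma_\tau\iff ux_\sigma\in x_\tau I .
\end{equation}

\begin{example}
\label{three}
For $n=3$ and $p=2$, the matrix $M$ is one column with entries $1,-1,1$ in rows $12,13,23$. The circuits through $12$ are $\{12,13\}$ and $\{12,23\}$, so
\[
B^{3,\{1,2\}}_I=(I+x_3[I:x_2])\cap(I+x_3[I:x_1]).
\]
For the ideal $J$ of Example \ref{running} this is $J+(x_1x_2x_3)$, which does not contain $x_1x_2$.
\end{example}

\subsection{Proof of Theorem \ref{main}}

Because $K^R=K/IK$, the statement to be proved is the following.

\begin{theorem*}
Let $I$ be a monomial ideal and $u$ a monomial. Then $ue_\sigma\in\partial K_{p+1}+IK_p$ if and only if $u\in B^{n,\sigma}_I$.
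\end{theorem*}

\begin{proof}
Suppose that $ue_\sigma\in\partial K_{p+1}+IK_p$. Let $C$ be a circuit containing $\sigma$, and let $c$ be a relation with support $C$. Define an $S$-linear map
\[
\varphi\colon K_p\to S,\qquad \varphi(e_\tau)=c_\tau x_\tau .
\]
By \eqref{diff}, $\varphi(\partial e_\rho)=x_\rho\sum_\tau M_{\tau\rho}c_\tau=0$ for all $\rho$. Hence
\[
c_\sigma ux_\sigma=\varphi(ue_\sigma)\in\varphi(IK_p)=\sum_{\tau\in C}x_\tau I .
\]
As $c_\sigma\ne0$, the monomial $ux_\sigma$ lies in one of these summands, so $u\in I^\sigma_\tau$ for some $\tau\in C$ by \eqref{colon}. Since $C$ was arbitrary, $u\in B^{n,\sigma}_I$.

Now suppose that $ue_\sigma\notin\partial K_{p+1}+IK_p$. By (A), $ue_\sigma-y$ is not a cycle for any $y\in IK_p$; that is, $\partial(ue_\sigma)\notin\partial(IK_p)$. Choose a $k$-linear map $\lambda\colon L_{p-1}\to k$ that is $0$ on $\partial(IK_p)$ and $1$ on $\partial(ue_\sigma)$, and put
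\[
c_\tau=\lambda\partial\Big(\frac{ux_\sigma}{x_\tau}\,e_\tau\Big).
\]
Then $c_\sigma=1$, and $c$ is a relation because \eqref{diff} gives
\[
\sum_\tau M_{\tau\rho}c_\tau=\lambda\partial\partial\Big(\frac{ux_\sigma}{x_\rho}\,e_\rho\Big)=0 .
\]
By (B), there is a circuit $C$ with $\sigma\in C\subset\supp c$. If $u\in I^\sigma_\tau$, then $ux_\sigma/x_\tau\in I$ by \eqref{colon}, so $c_\tau=0$ and $\tau\notin C$. Thus the monomial $u$ lies in none of the monomial ideals $I^\sigma_\tau$ with $\tau\in C$. It is therefore not in their sum, and $u\notin B^{n,\sigma}_I$.
\end{proof}

\begin{remark}
\label{denominators}
In \cite{Zor} a preimage is sought in the form $\sum_\rho a_\rho(ux_\sigma/x_\rho)e_\rho$, where $a_\rho$ must vanish if $x_\rho\nmid ux_\sigma$. The rank comparison there uses all columns of $M$, so it does not impose this condition. For instance, if $I=(x_1^2)\subset k[x_1,x_2,x_3]$, $u=x_1x_2$ and $\sigma=\{1\}$, the system is
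\[
-a_{12}-a_{13}=1,\qquad a_{13}+a_{23}=0 .
\]
Its solution $(a_{12},a_{13},a_{23})=(0,-1,1)$ puts $x_3$ in a denominator. That argument thus needs one more step, showing that a consistent system always has a solution without denominators. In our proof, (A) makes this step unnecessary.
\end{remark}

\section{Non-monomial Ideals}
\label{section arbitrary}

We finish with Question 2. The constructions of $\varphi$ and $\lambda$ give a necessary condition and a sufficient condition for any ideal, and the two differ only in that a sum is replaced by a union.

\begin{proposition}
Let $I\subset S$ be any ideal and $u\in S$ any polynomial.
\begin{enumerate}
\item[(a)] If $\bar ue_\sigma$ is a boundary in $K/IK$, then $ux_\sigma\in\sum_{\tau\in C}x_\tau I$ for every circuit $C$ containing $\sigma$.
\item[(b)] If $ux_\sigma\in\bigcup_{\tau\in C}x_\tau I$ for every circuit $C$ containing $\sigma$, then $\bar ue_\sigma$ is a boundary in $K/IK$.
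\end{enumerate}
\end{proposition}

\begin{proof}
In the proof of Theorem \ref{main}, the computation with $\varphi$ gives (a). The computation with $\lambda$ shows that if $\bar ue_\sigma$ is not a boundary, then some circuit $C\ni\sigma$ has $ux_\sigma\notin x_\tau I$ for all $\tau\in C$, which gives (b). Neither computation uses any hypothesis on $I$ or $u$.
\end{proof}

Theorem \ref{main} itself can fail when just one generator of $I$ is a binomial.

\begin{example}
Let $I=(x_1^2,\,x_2^2,\,x_1x_3-x_2x_3)\subset k[x_1,x_2,x_3]$ and $u=x_1x_3$. Since $u\equiv x_2x_3$ modulo $I$, the element $\bar ue_{12}$ is a cycle, and $u$ lies in both of the ideals intersected in Example \ref{three}. Suppose that $\bar ue_{12}=\partial(\bar ge_{123})$. As $I$ is homogeneous, we may take $g$ to be a linear form. Then $x_1g\in I$ forces $g\in kx_1$, and $x_2g\in I$ forces $g\in kx_2$. So $g=0$, contradicting $u\notin I$. Hence $\bar ue_{12}$ is not a boundary, although $u\in B^{3,\{1,2\}}_I$.
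\end{example}

\end{document}
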